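\documentclass[11pt,amsmath,amssymb,prd]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stable and unstable cnoidal waves in holographic superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies have concluded that cnoidal waves of the finite temperature holographic superfluid are always unstable. We investigate this question analytically and find that the answer depends on the scalar mass. For the usual value $m^2=-2$, we prove that there is a temperature window below $T_c$ in which every cnoidal wave, of any period and any current, has a growing quasi-normal mode. For any mass and temperature, we prove that the dark-soliton limit is unstable at every Bloch momentum. In contrast, for every $-9/4<m^2<-2$ and low enough temperature, the same model has nonuniform periodic states on a ring that are local minima of the free energy and have no growing mode on that ring. They are protected by a topological barrier in the bulk. The link between energy and dynamics in all three results is an exact count: the number of growing quasi-normal modes equals the number of negative directions of the free energy.
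\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Phases of matter are distinguished by the symmetries that they break spontaneously. A superfluid breaks a $U(1)$ symmetry, a crystal breaks translations, and a supersolid breaks both. Supersolid properties have been observed in several cold atom systems \cite{Li,Leonard,Tanzi}, where the interaction is arranged to favor a density modulation.

A modulation can also appear in an excited state of an ordinary superfluid. The basic example is the cnoidal wave, a periodic stationary solution of the Gross-Pitaevskii equation \cite{Tsuzuki} whose supersolid features were pointed out in \cite{Martone}. At zero temperature it is dynamically stable \cite{Bottman} although it is not a minimum of the energy. One then wants to know whether such a state can survive in contact with a thermal bath.

The holographic superfluid \cite{HHH} is well suited to this question, because its dissipation is supplied by a black hole horizon. Yang and Tian \cite{YT} constructed cnoidal waves numerically for $m^2=-2$. From the quasi-normal modes (QNMs) of two of them, they concluded that cnoidal waves are always dynamically unstable, while energetic stability depends on the current. Yang, Tian and Baggioli \cite{YTB} added dissipative Gross-Pitaevskii calculations and real-time evolution, and concluded that this kind of supersolidity can only be transient. Holographic dark solitons \cite{Keranen} are also unstable \cite{Guo}, and so are the stationary edge states found recently in flowing superfluids \cite{CPW}. All these instabilities were established numerically.

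On the general side, Tian, Wu and Zhang \cite{TWZ} argued from a monotonically decreasing free energy that dynamical and thermodynamic stability should agree, in the spirit of the canonical energy method \cite{HW,PW}. That argument does not construct or count growing modes. For homogeneous superflows the relation has been derived in the hydrodynamic regime \cite{GMS,AGMS}.

In the present paper we obtain four results.
\begin{enumerate}
\item For any static periodic state and any Bloch momentum, the number of growing QNMs equals the number of negative directions of the free energy (Theorem~\ref{count}).
\item The dark-soliton limit exists exactly above a threshold chemical potential. It is then energetically and dynamically unstable at every Bloch momentum (Theorem~\ref{dark}).
\item For $m^2=-2$ there is a window below $T_c$ in which all cnoidal waves are unstable. The window does not depend on the period, the amplitude or the current (Theorem~\ref{near}).
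\item For every $-9/4<m^2<-2$ and low enough temperature, there are cnoidal waves that are stable on a ring whose length is their period (Theorem~\ref{stable}).
\end{enumerate}
The second and third results prove the conclusion of \cite{YT} in those regimes. The fourth shows that finite temperature alone does not force a nonuniform state on a ring to decay, even for masses arbitrarily close to $-2$. To our knowledge, it gives the first stable states of the minimal probe model that spontaneously break translations along a ring.

Several tools are borrowed. Theorem~\ref{count} is a black hole version of the Kelvin-Tait-Chetaev theorem of mechanics, and it uses Pontryagin's invariant subspace theorem \cite{Pontryagin} and a monotonicity method of Kato \cite{Kato}. Theorem~\ref{near} adapts the conjugate point argument of the calculus of variations. Its counterpart for the Ginzburg-Landau equation is known \cite{DGJ}. Theorem~\ref{stable} uses minimization in topological sectors, an idea from the theory of permanent currents in superconductors \cite{RS,Almeida}.

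The rest of the paper is arranged in the following way. Sec.~\ref{model} describes the model, its superflow states and their perturbations. Sec.~\ref{results} states and proves the four theorems. Sec.~\ref{summary} summarizes them and lists what remains open.

\section{Holographic superfluid model}\label{model}

We take the model of \cite{HHH} in the probe limit,
\begin{equation}
S=\int d^4x\sqrt{-g}\Big(-\frac14F_{\mu\nu}F^{\mu\nu}-|D\Psi|^2-m^2|\Psi|^2\Big),\qquad
ds^2=\frac{1}{z^2}\Big(-fdt^2+\frac{dz^2}{f}+dx^2+dy^2\Big),
\end{equation}
with $D=\partial-iA$ and $f=1-z^3$. The horizon is fixed at $z=1$, so a lower temperature means a larger chemical potential $\mu$. We write $m^2=\Delta(\Delta-3)$ with $\Delta>3/2$ and turn off the scalar source. Then $\Psi=z\psi$ with $\psi\sim z^{\Delta-1}\langle\mathcal O\rangle$. The case studied in \cite{YT} is $\Delta=2$. As in that work, all fields and perturbations are independent of $y$, and $A_y=0$. The Lagrangian density becomes
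\begin{equation}\label{lag}
\mathcal L=\frac{|D_t\psi|^2}{f}-f|D_z\psi|^2-|D_x\psi|^2-U|\psi|^2+\frac{F_{tz}^2}{2}+\frac{F_{tx}^2}{2f}-\frac{fB^2}{2},
\end{equation}
where $B=F_{zx}$ and $U=(m^2+2)/z^2+z$.

Below, $c$ and $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Let $h_0=-\partial_zf\partial_z+U$. Expanding $\int dz\,z^{-2}f|\partial_z\Psi-3\Psi/2z|^2\ge0$ gives $\int dz\,\psi^*h_0\psi\ge(m^2+\frac94)\int dz\,|\psi|^2/z^2$. Hence
\begin{equation}\label{hardy}
\int dz\,\psi^*h_0\psi\asymp\int dz\Big(f|\partial_z\psi|^2+\frac{|\psi|^2}{z^2}\Big).
\end{equation}

\subsection{Homogeneous superflows and cnoidal waves}

Consider static fields of period $L$ in $x$. Put $\phi=A_t$ and $\varrho=|\psi|^2$. The boundary conditions are $\phi=\mu>0$ and $A_x=a_x$ at $z=0$, and $\phi=0$ at the horizon. Unless stated otherwise, integrals run over $0<z<1$ and one period. Define
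\begin{align}
\mathcal K[\psi,A]&=\int\Big(f|D_z\psi|^2+|D_x\psi|^2+U\varrho+\frac{fB^2}{2}\Big),\\
\mathcal E[\phi;\varrho]&=\int\Big(\frac{(\partial_z\phi)^2}{2}+\frac{(\partial_x\phi)^2}{2f}+\frac{\varrho\phi^2}{f}\Big).
\end{align}
The grand potential is $\mathcal F=\mathcal K-\min_\phi\mathcal E$. A \emph{static state} is a finite energy critical point of $\mathcal F$. With $J_i=2\im(\psi^*D_i\psi)$, it obeys
\begin{equation}\label{static}
\begin{gathered}
\big(-D_zfD_z-D_x^2+U-\phi^2/f\big)\psi=0,\qquad f\partial_z^2\phi+\partial_x^2\phi=2\varrho\phi,\\
-\partial_z(fB)=J_x,\qquad \partial_xB=J_z .
\end{gathered}
\end{equation}
The state is \emph{homogeneous} if, in some gauge with $A_z=0$, the fields $e^{-ikx}\psi$, $A_x$ and $\phi$ depend only on $z$ for some $k$. We call every other static state a \emph{cnoidal wave}.

We use the standard elliptic regularity of these equations. The quantity $|\psi|+z|D\psi|$ is bounded, and the fields are real analytic on $0<z\le1$ in a suitable gauge with $A_z=0$. For analyticity at the horizon, pass to the Euclidean section, where the horizon is a regular axis and $\phi$ is the angular component of a one-form. In a local Lorenz gauge the system is elliptic with analytic coefficients, so Morrey's theorem \cite{Morrey} applies. The same argument applies to finite energy solutions of the linearized static equations.

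The maximum principle gives $0\le\phi\le\mu(1-z)$. Inserting $\phi=\mu(1-z/\ell)_+$ into $\mathcal E$ gives, for any configuration and any $0<\ell\le1$,
\begin{equation}\label{trial}
\mathcal F\ge\mathcal K-\frac{\mu^2L}{2\ell}-\mu^2\int_{z<\ell}\varrho .
\end{equation}
Take $\ell=c/\mu$ with $c$ small, and use \eqref{hardy} together with $|\nabla|\psi||\le|D\psi|$. For $\mu\ge1$ we find
\begin{equation}\label{coercive}
\mathcal F\ge\tfrac12\mathcal K-CL\mu^3 .
\end{equation}
For $\mu<1$ the same bound holds with $\mu^3$ replaced by $1$.

\subsection{Quasi-normal modes and energetic stability}\label{qnm}

Write a perturbation as $X=(\chi,b_z,b_x)=(\delta\psi,\delta A_z,\delta A_x)$ and $p=\delta A_t$, and let $\beta=\partial_zb_x-\partial_xb_z$. The sources of $\chi$ and $b_x$ vanish. We regard $\chi$ as a pair of real fields. Complexifying all the real fields, we may impose the Bloch condition $X(x+L)=e^{iqL}X(x)$ with $|q|\le\pi/L$. Quadratic forms are extended to Hermitian ones.

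Let $\mathcal H$ be the Hilbert space with norm
\begin{equation}
\|X\|^2=\int\Big(\frac{|\chi|^2}{f}+\frac{b_z^2}{2}+\frac{b_x^2}{2f}\Big),
\end{equation}
and define
\begin{equation}
\mathsf Gp=(ip\psi,\partial_zp,\partial_xp),\qquad \mathsf JX=(i\phi\chi,0,0).
\end{equation}
Here $\mathsf G$ generates gauge transformations, and $\mathsf J$ is bounded and skew-adjoint. Expanding \eqref{lag} to second order gives
\begin{equation}\label{L2}
L_2=\|\dot X-\mathsf Gp\|^2-2\langle\dot X,\mathsf JX\rangle+4\langle\mathsf Gp,\mathsf JX\rangle-W[X],
\end{equation}
where
\begin{equation}
\begin{split}
W[X]=\int\Big\{&f|D_z\chi-ib_z\psi|^2+|D_x\chi-ib_x\psi|^2+\Big(U-\frac{\phi^2}{f}\Big)|\chi|^2+\frac{f\beta^2}{2}\\
&+2\im\big[\big(fb_zD_z\psi+b_xD_x\psi\big)^*\chi\big]\Big\}.
\end{split}
\end{equation}
This form is continuous in the energy norm
\begin{equation}
\|X\|_E^2=\int\Big(f|\partial_z\chi|^2+|\partial_x\chi|^2+\frac{|\chi|^2}{z^2}+f\beta^2+fb_z^2+b_x^2\Big).
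\end{equation}
By \eqref{hardy}, $W\ge c\|X\|_E^2-C\|X\|^2$. So $W$ defines a self-adjoint operator $\mathsf W$ on $\mathcal H$.

For a time dependence $e^{st}$ with $s=-i\omega\ne0$, we choose the gauge $p=0$. The linearized equations become
\begin{equation}\label{pencil}
(s^2-2s\mathsf J+\mathsf W)X=0 .
\end{equation}
In the tortoise coordinate $r=\int_0^zdz/f$, solutions behave as $e^{s(t\mp r)}$ near the horizon. For $\re s>0$, the infalling behavior is the normalizable one. Thus the \emph{growing QNMs} are the solutions of \eqref{pencil} in $\mathcal H$ with $\re s=\im\omega>0$.

Let $\mathcal P$ be the space of $p$ with $\|\mathsf Gp\|<\infty$ that vanish at the horizon and have $\partial_xp=0$ at the boundary. Let $P$ be the orthogonal projection onto the closed subspace $\mathsf G\mathcal P$. The static part of $-L_2$ is
\begin{equation}\label{Q}
Q[X,p]=W[X]-\|\mathsf Gp\|^2-4\int\frac{\phi p}{f}\re(\psi^*\chi).
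\end{equation}
Imposing the Gauss law amounts to maximizing over $p$, which gives
\begin{equation}\label{H}
H[X]=\sup_{p\in\mathcal P}Q[X,p]=W[X]+4\|P\mathsf JX\|^2 .
\end{equation}
For $q\ne0$, elements of $\mathcal P$ vanish at the boundary, and $H$ is the second variation of $\mathcal F$. For $q=0$ their boundary value is a free constant, which enforces a fixed particle number. Then $H$ is the second variation of the canonical free energy, and it is at least as large as that of $\mathcal F$.

We denote by $\kappa(q)$ the largest dimension of a space on which $H<0$. The state is \emph{energetically unstable} at momentum $q$ if $\kappa(q)>0$. Trial functions need only have finite energy norm. Indeed, multiplying by $\eta(r/R)$, where $\eta$ falls smoothly from $1$ to $0$ on $[1,2]$, produces elements of $\mathcal H$ that converge in the energy norm as $R\to\infty$.

\section{Analytical calculation and results}\label{results}

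\subsection{Number of growing modes}

\begin{theorem}\label{count}
For any $\Delta>3/2$, any static state and any $q$, the number $\kappa(q)$ is finite. It equals the number of growing QNMs with Bloch momentum $q$, counted with algebraic multiplicity.
\end{theorem}

The term $\mathsf J$ in \eqref{pencil} is a gyroscopic force. In a closed system such a force can stabilize a saddle point of the energy, as happens for zero temperature cnoidal waves. The theorem says that the horizon rules this out.

We first check finiteness. Use the gauge $b_z=0$, so that $b_x=\int_0^z\beta\,dz$ and $\int b_x^2/z\le C\int f\beta^2$. For small $\delta>0$ we have
\[
|D_x\chi-ib_x\psi|^2\ge\delta|D_x\chi|^2-2\delta\varrho b_x^2,\qquad
2|b_x||D_x\psi||\chi|\le\delta b_x^2/z+C_\delta|\chi|^2/z .
\]
Together with \eqref{hardy}, these give $H\ge W\ge c\|X\|_E^2-C\int|\chi|^2/z$. The last term is compact relative to the energy norm. Therefore $\kappa(q)<\infty$.

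Next we remove the constraint. Gauge invariance gives $\mathsf WP=0$. Also $P\mathsf JP=0$, because $\mathsf{JG}p=(-\phi p\psi,0,0)$ is orthogonal to every $\mathsf Gp'$. Put $P^\perp=1-P$ and $Y=P^\perp X$. The $P$ component of \eqref{pencil} is the Gauss law $sPX=2P\mathsf JY$. Eliminating $PX$ leaves the equivalent problem
\begin{equation}\label{reduced}
(s^2-2s\mathsf J_\perp+\mathsf H)Y=0,\qquad \mathsf J_\perp=P^\perp\mathsf JP^\perp,\qquad \mathsf H=\mathsf W-4\mathsf JP\mathsf J .
\end{equation}
Here $\mathsf H$ is the operator of the form $H$, and $\mathsf HP=0$. Let $\mathsf S=|\mathsf H|^{1/2}$. Let $\sigma$ be the sign of $\mathsf H$, taken to be $+1$ on its kernel. Two lemmas describe the effect of the horizon.

\begin{lemma}\label{real}
For real $\omega\ne0$, Eq.~\eqref{pencil} has no nonzero solution in $\mathcal H$.
\end{lemma}

\begin{proof}
In this proof a prime is $\partial_r=f\partial_z$. The symbol $O(f)$ stands for $f$ times a linear expression in $X$, $X'$ and $\partial_xX$, with coefficients smooth up to the horizon. Since $\phi/f$ is smooth, the scalar equation reads $\chi''+f\partial_x^2\chi-s^2\chi=O(f)$. The Maxwell equations are
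\begin{equation}\label{maxwell}
\begin{gathered}
s^2b_x-(f\beta)'=f\delta J_x,\qquad s^2b_z+f\partial_x\beta=f\delta J_z,\\
b_z'+\partial_xb_x=\Gamma\equiv2\im(\psi^*\chi)-\frac{4\phi}{s}\re(\psi^*\chi).
\end{gathered}
\end{equation}
Substituting the last equation into the first two gives
\begin{align*}
b_x''+f\partial_x^2b_x-s^2b_x&=f'\partial_xb_z+f\partial_x\Gamma-f\delta J_x,\\
b_z''+f\partial_x^2b_z-s^2b_z&=\Gamma'-f\delta J_z .
\end{align*}
Both right sides are $O(f)$. In the second one, the terms $2\im(\psi^*\chi')$ cancel, and $\psi'/f$ is smooth.

Let $\Lambda^2=1-\partial_x^2$. Let $|\cdot|$ be the norm of the Sobolev space $H^{-2}$ in $x$ at fixed $r$. For large $r$ we have shown
\begin{equation}\label{ode}
|X''+\omega^2X-f\Lambda^2X|\le Cf\big(|X'|+|\Lambda X|\big).
\end{equation}
Finiteness of $\|X\|$ and $\|X\|_E$ puts $\chi$, $\chi'$, $b_x$ and $f\beta$ in $L^2(dr\,dx)$. By \eqref{maxwell}, $b_z$, $b_z'$ and $b_x'$ are then square integrable in $r$ with values in $H^{-1}$. So $|\Lambda X|$ and $|X'|$ are square integrable at infinity.

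We now follow Kato \cite{Kato}. For large $r$, $f'\le-2f$, and $f$ is integrable. Set
\[
E=|X'|^2+\omega^2|X|^2-f|\Lambda X|^2 .
\]
Eq.~\eqref{ode} gives $E'\ge f|\Lambda X|^2-Cf|X'|^2\ge-CfE$. If $E$ were positive at some large $r$, it would stay above a positive constant and could not be integrable. Hence $E\le0$ for large $r$.

Suppose $X(r_0)\neq0$ at some large $r_0$. For $l\ge\omega^2r_0^2$ and $r\ge r_0$, put $V=r^lX$ and
\[
E_l=|V'|^2+\Big[\frac{l(l+1)}{r^2}+\omega^2\Big(1-\frac{r_0}{r}\Big)\Big]|V|^2-f|\Lambda V|^2 .
\]
Differentiation gives
\begin{align*}
(r^2E_l)'\ge{}&(4l+2)r|V'|^2+\omega^2(2r-r_0)|V|^2-2\omega^2r_0r|V||V'|\\
&-(r^2f)'|\Lambda V|^2-Cr^2f\Big(|V'|+|\Lambda V|+\frac lr|V|\Big)|V'| .
\end{align*}
The first line is nonnegative. We also have $-(r^2f)'\ge r^2f$ and $|V'|^2+l^2|V|^2/r^2\le E_l+f|\Lambda V|^2$. So the second line is at least $-Cfr^2E_l$, provided $r_0$ exceeds a constant independent of $l$. On the other hand,
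\[
r^{-2l}E_l=E+\frac lr\big(|X|^2\big)'+\Big[\frac{l(2l+1)}{r^2}-\frac{\omega^2r_0}{r}\Big]|X|^2 .
\]
For large $l$ this is positive at $r_0$, and it therefore stays positive. For large $r$ the first and last terms are nonpositive, so $|X|^2$ increases. This contradicts its integrability.

Thus $X=0$ near the horizon. The second order system above is elliptic with analytic coefficients, so $X=0$ everywhere.
\end{proof}

\begin{lemma}\label{zero}
If $Z,\xi\in P^\perp\mathcal H$ satisfy $\mathsf SZ=0$ and $\sigma\mathsf S\xi=2\mathsf J_\perp Z$, then $Z=0$.
\end{lemma}

\begin{proof}
Write $Z=(\chi,b_z,b_x)$, and define $p\in\mathcal P$ by $\mathsf Gp=-2P\mathsf JZ$. Since $\mathsf HZ=0$, the pair $(Z,p)$ solves the linearized static equations. We show that all its horizon data vanish.

The second hypothesis gives $|\langle2\mathsf JZ+\mathsf Gp,X\rangle|\le\|\xi\|\,\|\mathsf SX\|$ for $X$ in the domain of $\mathsf S$. Take $X_R=\eta(r/R)\mathsf G\alpha$, where $\alpha$ is smooth, vanishes near the boundary, and is arbitrary at the horizon. In the energy norm $X_R\to\mathsf G\alpha$, which is a null vector of $H$. Let $e_j$ be the finitely many normalized eigenvectors of $\mathsf H$ with eigenvalues $\lambda_j<0$. Then
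\[
\|\mathsf SX_R\|^2=H[X_R]+2\sum_j\frac{|H(e_j,X_R)|^2}{|\lambda_j|}\to0 .
\]
The linearized Gauss law turns $\langle2\mathsf JZ+\mathsf Gp,X_R\rangle$ into $\frac12\int\eta\,\partial_z(\alpha\,\partial_zp)$. Its limit is $\frac12\int dx\,\alpha\,\partial_zp$ at $z=1$. Hence $\partial_zp=0$ on the horizon.

Now let $\alpha_0=-\int_z^1b_z\,dz$ and $\tilde Z=Z-\mathsf G\alpha_0$, so that $\tilde b_z=0$. Because $\|Z\|<\infty$, both $\tilde\chi$ and $\tilde b_x$ are square integrable against $dz/f$ with values in $H^{-1}$. The solution $\tilde Z$ differs from an analytic one by a $z$-independent gauge transformation, so it has horizon values. These must vanish, since $1/f$ is not integrable. In particular, the gauge transformation is analytic, and so is $\tilde Z$.

Suppose that $\tilde\chi,\tilde b_x=O(f^n)$ and $p=O(f^{n+1})$. We have just shown this for $n=1$. The linearization of \eqref{static} gives
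\[
\partial_z(f\partial_z\tilde\chi)=O(f^n),\qquad \partial_z(f\partial_z\tilde b_x)=O(f^n),\qquad f\partial_z^2p=O(f^{n+1}),
\]
and integration from the horizon raises $n$ by one. By analyticity, $\tilde Z=0$. So $Z=\mathsf G\alpha_0$, and the boundary condition on $b_x$ shows that $\alpha_0\in\mathcal P$. Since $PZ=0$, we get $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
On pairs $(\xi,Z)$ of vectors in $P^\perp\mathcal H$, define
\[
\mathsf A(\xi,Z)=(\mathsf SZ,\,-\sigma\mathsf S\xi+2\mathsf J_\perp Z).
\]
This operator is skew-adjoint for the indefinite form $\langle\xi,\sigma\xi\rangle+\|Z\|^2$, which has exactly $\kappa=\kappa(q)$ negative squares. For $s\ne0$, the substitution $(\xi,Z)=(\mathsf SY,sY)$ identifies the eigenvalue problem for $\mathsf A$ with \eqref{reduced}.

Pontryagin's theorem \cite{Pontryagin} states two facts about such an operator. First, its generalized eigenvectors with $\re s>0$ span a space of dimension at most $\kappa$. Second, it has an invariant subspace of dimension $\kappa$ on which the form is nonpositive and all eigenvalues satisfy $\re s\ge0$.

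Lemma~\ref{real} excludes nonzero imaginary eigenvalues. By Lemma~\ref{zero}, an eigenvector with $s=0$ has $Z=0$ and $\mathsf S\xi=0$. The form is positive on such a vector, so it does not lie in the invariant subspace. All $\kappa$ eigenvalues on that subspace therefore have $\re s>0$.
\end{proof}

\subsection{Instability of the dark-soliton limit}

The dark-soliton limit is a state with $A_z=A_x=0$ and real $\psi$, such that $\psi(x+L)=-\psi(x)$ and $\psi>0$ for $0<x<L$. It carries no current. Multiplication by $e^{i\pi x/L}$ makes it periodic with $a_x=\pi/L$, as in \cite{YT}. Let $\mu_L$ be the value of $\mu$ at which the lowest eigenvalue of
\begin{equation}\label{muL}
h_0+\frac{\pi^2}{L^2}-\frac{\mu^2(1-z)^2}{f}
\end{equation}
vanishes.

\begin{theorem}\label{dark}
For any $\Delta>3/2$ and $L>0$, the dark-soliton limit exists if and only if $\mu>\mu_L$. It has a growing QNM at every Bloch momentum. In particular, a train of $n$ solitons on a ring of length $nL$ has at least $n$ growing modes.
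\end{theorem}

\begin{proof}
Minimize $\mathcal F$ over real $\psi$ on $0<x<L/2$, with $\psi=0$ at $x=0$ and the other side conditions left free. The minimum exists by \eqref{coercive}. Expanding about $\psi=0$ shows that the minimizer is nonzero when \eqref{muL} has a negative eigenvalue. It can be taken positive, and reflection extends it to the required state.

Conversely, let $h=h_0-\partial_x^2-\phi^2/f$. Any such state has $\int\psi h\psi=0$ and $\phi<\mu(1-z)$ in the interior. This forces a negative eigenvalue of \eqref{muL}.

For the instability, take $X=(i\varphi,0,0)$ with $\varphi$ a real field, complexified as in Sec.~\ref{qnm}. The density does not change to first order, so $H[X]=\int\varphi^*h\varphi$. The Bloch condition is $\varphi(x+L)=-e^{iqL}\varphi(x)$.

If $q\ne0$, put $\varphi=\psi$ on $(0,L)$ and extend it by the Bloch condition. Then $H[X]=0$. But $\partial_x\psi\ne0$ on the nodal lines by Hopf's lemma, so $\varphi$ has kinks and does not solve $h\varphi=0$. Hence $h$ cannot be nonnegative in this sector.

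If $q=0$, put $\varphi=\partial_x\psi$. Differentiating the first two equations of \eqref{static} in $x$ gives
\begin{equation}
H[X]=\int\frac{\phi\,\partial_x\phi\,\partial_x\varrho}{f}=-\|\mathsf G\,\partial_x\phi\|^2<0 .
\end{equation}
So $\kappa(q)\ge1$ for all $q$, and Theorem~\ref{count} applies. A ring of length $nL$ admits $n$ Bloch momenta.
\end{proof}

In \cite{YT} this state was called energetically stable, because its unstable frequency has zero real part. Measured by the free energy, it is energetically unstable at every $q$.

\subsection{Instability of all cnoidal waves near the critical temperature}

Take $m^2=-2$, and let $\mu_c$ be the critical chemical potential. With $\phi_c=\mu_c(1-z)$, the operator $h_0-\phi_c^2/f$ has lowest eigenvalue zero and a gap above it. Call its ground state $\psi_c(z)>0$, with $\int dz\,\psi_c^2=1$.

\begin{theorem}\label{near}
For $m^2=-2$ there is a number $\mu_*>\mu_c$ with the following property. If $\mu_c<\mu<\mu_*$, then every cnoidal wave, with any period $L$ and any source $a_x$, has a growing QNM for a set of Bloch momenta of positive measure.
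\end{theorem}

\begin{proof}
Put $\epsilon=\mu-\mu_c$ and work on the infinite line. The constants $c$ and $C$ below do not depend on the state.

\emph{Step 1: every static state is close to the normal state.} Let $\bar\phi=\mu(1-z)$ and $\Sigma(x)=\int dz\,|\psi|\psi_c$. Place the maximum $\Sigma_*>0$ of $\Sigma$ at $x=0$. Kato's inequality gives $(h_0-\partial_x^2-\phi^2/f)|\psi|\le0$. Pairing with $\psi_c$, we get
\begin{equation}
\partial_x^2\Sigma\ge-C\epsilon\Sigma_*+\int dz\,\frac{\bar\phi^2-\phi^2}{f}|\psi|\psi_c .
\end{equation}
The last term is nonnegative. So $\Sigma\ge(1-C\epsilon)\Sigma_*$ for $|x|\le1$. Integrating against $(2-|x|)_+$ shows that the integral of the last term over $|x|\le1$ is at most $C\epsilon\Sigma_*$.

The local maximum principle bounds $\sup|\psi|$ by a constant times the largest integral of $|\psi|$ over a strip of unit width. For small $z_1$, that integral is at most $z_1\sup|\psi|+C_{z_1}\Sigma_*$. Hence $\sup|\psi|\le C\Sigma_*$. We can therefore fix a rectangle $\mathcal D=[z_1,1-z_1]\times[-1,1]$ on which
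\begin{equation}\label{rect}
\int_{\mathcal D}|\psi|\ge c\Sigma_*,\qquad \int_{\mathcal D}(\bar\phi-\phi)|\psi|\le C\epsilon\Sigma_* .
\end{equation}
For small $\epsilon$ this gives $\int_{\mathcal D}\phi|\psi|\ge c\Sigma_*$, and then $\int_{\mathcal D}\phi\varrho\ge c\Sigma_*^2$ by the Cauchy-Schwarz inequality. The Green function of the Gauss law is positive and bounded below on $\mathcal D\times\mathcal D$. So $\bar\phi-\phi\ge c\Sigma_*^2$ on $\mathcal D$, and \eqref{rect} yields $\Sigma_*^2\le C\epsilon$.

Thus $|\psi|\le C\sqrt\epsilon$, and the Gauss law gives $|\phi-\phi_c|\le C\epsilon$. Multiplying the scalar equation by $\psi^*$ and a cutoff bounds the gradient energy per unit length by $C\epsilon$. The relation $fB=\int_z^1J_x\,dz$ then bounds the magnetic energy per unit length by $C\epsilon^2$. Local elliptic estimates make these bounds pointwise. In the gauge $A_z=0$, $A_x|_{z=0}=0$, where $\psi$ is periodic up to a constant phase, we obtain
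\begin{equation}\label{small}
|\psi|+|D_x\psi|\le C\sqrt\epsilon,\qquad |A_x|+|\phi-\phi_c|\le C\epsilon .
\end{equation}

Consider perturbations $\mathsf T=(\chi,b,p)$ with $b_z=0$, $b=b_x$, and $p=0$ at $z=0,1$. Define a norm at fixed $x$ by
\[
|\mathsf T|_x^2=\int dz\Big(f|\partial_z\chi|^2+|\partial_x\chi|^2+\frac{|\chi|^2}{z^2}+f(\partial_zb)^2+(\partial_zp)^2+\frac{(\partial_xp)^2}{f}\Big).
\]
Let $Q_0$ be the form \eqref{Q} for the normal state at $\mu_c$,
\[
Q_0=\int\Big(\chi^*\Big(h_0-\frac{\phi_c^2}{f}\Big)\chi+|\partial_x\chi|^2+\frac{f(\partial_zb)^2}{2}-\frac{(\partial_zp)^2}{2}-\frac{(\partial_xp)^2}{2f}\Big).
\]
By \eqref{small}, the bilinear forms $Q$ and $Q_0$ differ, per unit length in $x$, by at most $C\sqrt\epsilon\,|\mathsf T_1|_x|\mathsf T_2|_x$.

\emph{Step 2: a zero mode with a node.} Let $\psi_\parallel(x)=\int dz\,\psi\psi_c$, and move the origin to a maximum of $|\psi_\parallel|$. There $\partial_x\psi_\parallel=ik\psi_\parallel$ for some real $k$. A translation combined with a phase rotation gives
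\begin{equation}
\mathsf T=(\partial_x\psi-ik\psi,\ \partial_xA_x,\ \partial_x\phi),\qquad Q(\mathsf T,\cdot)=0 .
\end{equation}
The function $|\mathsf T|_x$ is periodic, and $\mathsf T\ne0$ because the state is not homogeneous. Decompose $\mathsf T=v(x)\psi_c+\mathsf T^\perp$, where $\mathsf T^\perp=(\chi^\perp,b,p)$ and $\chi^\perp$ is orthogonal to $\psi_c$. By construction $v(0)=0$.

Introduce the weighted norm $\|\mathsf T\|_\delta^2=\int dx\,e^{-2\delta|x|}|\mathsf T|_x^2$. Test $Q(\mathsf T,\cdot)=0$ with $e^{-2\delta|x|}(\chi^\perp,b,-p)$. Because of the gap, the contribution of $Q_0$ is at least $c\|\mathsf T^\perp\|_\delta^2$ for a fixed small $\delta$. Hence $\|\mathsf T^\perp\|_\delta\le C\sqrt\epsilon\|\mathsf T\|_\delta$.

Testing with functions of $x$ times $\psi_c$ gives $\partial_x^2v=g_0+\partial_xg_1$, with $|g_0|+|g_1|\le C\sqrt\epsilon|\mathsf T|_x$. Integration from $x=0$ is a bounded operation in the weighted norm. So, for some complex constant $v_1$,
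\begin{equation}\label{linear}
\|\mathsf T-v_1x\psi_c\|_\delta\le C\sqrt\epsilon\,\|\mathsf T\|_\delta .
\end{equation}
For small $\epsilon$ this forces $v_1\ne0$. We rescale $\mathsf T$ so that $|v_1|=1$, and the right side of \eqref{linear} becomes $O(\sqrt\epsilon)$.

\emph{Step 3: cutting the zero mode at its node.} Let $\eta(x)$ rise linearly from $0$ to $1$ on $[-1,1]$, equal $1$ on $[1,R]$, fall linearly to $0$ on $[R,2R]$, and vanish elsewhere. Set
\[
\zeta=\tfrac12v_1(1-x^2)_+\psi_c,\qquad \tilde{\mathsf T}=\eta\mathsf T+\zeta .
\]
Since $\mathsf T$ is a zero mode,
\[
Q[\tilde{\mathsf T}]=Q[\tilde{\mathsf T}]-Q(\mathsf T,\eta^2\mathsf T+2\eta\zeta).
\]
The integrand on the right vanishes outside $[-1,1]$ and $[R,2R]$. On $[R,2R]$ it is proportional to $(\partial_x\eta)^2$ and contributes $O(1/R)$. On $[-1,1]$ we may replace $Q$ by $Q_0$ and $\mathsf T$ by $v_1x\psi_c$, with an error $O(\sqrt\epsilon)$. Then $\tilde{\mathsf T}$ becomes $\frac12v_1(1+x)\psi_c$, and the contribution is
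\[
\int_{-1}^1\frac{dx}{4}-\Big[\eta^2x+\eta(1-x^2)\Big]_{-1}^{1}=-\frac12 .
\]

It remains to maximize over an additional potential $p_1$. This adds the supremum of $2Q(\tilde{\mathsf T},p_1)-\|\mathsf Gp_1\|^2$. We have $Q(\tilde{\mathsf T},p_1)=Q(\tilde{\mathsf T},p_1)-Q(\mathsf T,\eta p_1)$, which is supported on the same two intervals. By \eqref{small} and \eqref{linear}, it is bounded by $(C\sqrt\epsilon+O(R^{-1/2}))\|\mathsf Gp_1\|$. Altogether,
\[
H\le-\tfrac12+C\sqrt\epsilon+O(1/R).
\]
This is negative if $\epsilon$ is below a fixed constant and $R$ is large. The form $H$ on the line is the integral of its Bloch components, so $\kappa(q)>0$ on a set of positive measure. Theorem~\ref{count} supplies the growing modes.
\end{proof}

\subsection{Stable cnoidal waves at low temperature}

We now take $3/2<\Delta<2$, that is, $-9/4<m^2<-2$, and put
\begin{equation}
\gamma=4-2\Delta\in(0,1).
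\end{equation}
At low temperature the electric field is screened in a thin layer near the boundary. Beyond that layer, the condensate $|\psi|^2$ grows toward the horizon as $z^\gamma$. A tube of magnetic flux along $y$ then costs more energy the deeper it lies. This suggests that flux can be trapped in the bulk, which we now prove.

\begin{theorem}\label{stable}
Fix $-9/4<m^2<-2$, a length $L$ and a source $a_x$. For all sufficiently large $\mu$, and for each integer $\nu$ with
\begin{equation}\label{nu}
\mu\le|2\pi\nu/L-a_x|\le2\mu,
\end{equation}
there is a cnoidal wave of period $L$ that is a local minimum of $\mathcal F$ on the ring of length $L$. It has no growing QNM on that ring. Different $\nu$ give different states.
\end{theorem}

Shifting $\nu$ if necessary, we may assume $0\le a_x<2\pi/L$. Constants now depend only on $\Delta$ and $L$. We set $K=\mu^{1+\gamma/2}$ and first describe the state without flow.

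\begin{lemma}\label{ground}
Let $(\psi_0,\phi_0)$ minimize $\mathcal F$ among real $x$-independent fields with $A_z=A_x=0$, and let $\mathcal F_0$ be the minimum. There are constants $c_1$ and $C_1$ such that, for large $\mu$ and $\ell=C_1/\mu$:
\begin{enumerate}
\item[(a)] $\mathcal F_0\le-c_1\mu^3$, and every configuration with $\mathcal F\le-c_1\mu^3/2$ has $\int_{z<\ell}\varrho\ge c\mu$.
\item[(b)] $0<\psi_0\le CKz^{\gamma/2}$ on $(0,1]$, and $\psi_0\ge cKz^{\gamma/2}$ on $[\ell,1]$. Also $\psi_0(z)\le C\psi_0(z')$ for $z\le z'$.
\item[(c)] $\phi_0\le C\mu fe^{-c\mu z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi=\lambda^{-1}\eta(z/\lambda)$, with $\eta$ a fixed bump in $(0,1)$. By scaling, $\mathcal K\le C\lambda^{-3}$ and $\min\mathcal E\ge c\mu^2/\lambda$. Choosing $\lambda$ to be a large multiple of $1/\mu$ gives the first part of (a). The second part follows from \eqref{trial} with $C_1=2L/c_1$. The minimizer exists by \eqref{coercive}, is nonzero by (a), and can be taken positive.

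Let $\hat\psi$ solve $h_0\hat\psi=0$, with $\hat\psi$ regular at the horizon and $\hat\psi(1)=1$. By \eqref{hardy}, it has no zero and its source does not vanish. So $\hat\psi\asymp z^{2-\Delta}=z^{\gamma/2}$. Write $\psi_0=g\hat\psi$. Then $g(0)=0$ and
\begin{equation}\label{g}
f\hat\psi^2\partial_zg=\int_z^1\frac{\phi_0^2}{f}\hat\psi^2g\,dz>0 .
\end{equation}
Thus $g$ increases, and (a) gives $g(\ell)^2\ell^{1+\gamma}\ge c\mu$, that is, $g(\ell)\ge cK$.

It follows that $\psi_0\ge c\mu$ for $z\ge\ell$, so $\partial_z^2\phi_0\ge c\mu^2\phi_0$ there. Comparison gives exponential decay of $\phi_0$, and convexity gives the factor $f$ near the horizon. This proves (c).

Finally, let $\tau(z)=\int_0^zdz/(f\hat\psi^2)$. It is $O(z^{1-\gamma})$ near the boundary and logarithmic at the horizon. By \eqref{coercive}, $\int dz\,f\hat\psi^2(\partial_zg)^2=\int dz\,\psi_0h_0\psi_0\le C\mu^3$. Hence $g^2\le C\mu^3\tau$. Integrating \eqref{g} and using (c), we obtain
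\[
g(1)=\int_0^1\tau\frac{\phi_0^2}{f}\hat\psi^2g\,dz\le C\mu^{7/2}\int_0^1\tau^{3/2}z^\gamma fe^{-c\mu z}dz\le CK .
\]
This completes (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
For any configuration, write $\psi=\psi_0u$ and $\phi=\phi_0+p$. The equations for $\psi_0$ and $\phi_0$ give the exact identity
\begin{equation}\label{excess}
\mathcal F-\mathcal F_0=\int\Big[\psi_0^2\big(f|D_zu|^2+|D_xu|^2\big)+\frac{fB^2}{2}\Big]+\mathcal R,
\end{equation}
where
\[
\mathcal R=\sup_p\Big\{\int\frac{2\phi_0p}{f}(\psi_0^2-\varrho)-\mathcal E[p;\varrho]\Big\}
\]
and $p$ vanishes at $z=0,1$. Taking $p=0$, and separately using $\int p^2\le\int(\partial_zp)^2$, we get
\begin{equation}\label{R}
0\le\mathcal R\le2\int\frac{\phi_0^2}{f^2}(\psi_0^2-\varrho)^2 .
\end{equation}
Let $\mathcal S$ be the set of configurations with
\begin{equation}
\mathcal F\le\mathcal F_0+E_*,\qquad E_*=K^2\mu^{-\delta},\qquad \delta=\gamma^2/4 .
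\end{equation}
Since $\gamma<1$, we have $E_*\ll\mu^3$. So Lemma~\ref{ground}(a) applies throughout $\mathcal S$.

\emph{Step 1: the deep condensate is rigid.} Let $\mathsf a(z)$ be the $L^2$ norm of $u$ on the circle at depth $z$. By \eqref{excess} and $|\nabla|u||\le|Du|$,
\begin{equation}\label{amp}
|\mathsf a(z)-\mathsf a(z')|^2\le E_*\int_z^{z'}\frac{dz}{f\psi_0^2}\qquad(z<z').
\end{equation}
For $z<\ell$, this and Lemma~\ref{ground}(b) give $\psi_0^2|\mathsf a(z)-\mathsf a(\ell)|^2\le C\ell E_*$. Therefore
\[
c\mu\le\int_0^\ell\psi_0^2\mathsf a^2dz\le C\mu\,\mathsf a(\ell)^2+C\ell^2E_* .
\]
The last term is much smaller than $\mu$, so $\mathsf a(\ell)\ge c$. Because $z^{-\gamma}$ is integrable, the right side of \eqref{amp} is $O(\mu^{-\delta})$ for $\ell\le z<z'\le3/4$. Hence $\mathsf a\ge c$ throughout the band $\mathcal B=\{1/4\le z\le3/4\}$. From \eqref{excess} we also have
\begin{equation}\label{band}
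\int_{\mathcal B}|Du|^2\le C\mu^{-\delta},\qquad\int_{\mathcal B}B^2\le CE_* .
\end{equation}

Two consequences follow, for a fixed small $c_0>0$. First, some circle $z=z_*$ in $\mathcal B$ has $\int dx\,|D_xu|^2\le C\mu^{-\delta}$, so $|u|\ge c_0$ on all of it. Second, the mean of $|u|$ over $\mathcal B$ is at least $2c_0$, by the Poincar\'e inequality. The Moser-Trudinger inequality \cite{Moser} states that $\int_{\mathcal B}\exp(cw^2/\|\nabla w\|_{L^2}^2)\le C$ for functions $w$ of mean zero. Applied to $|u|$ minus its mean, it gives
\begin{equation}\label{area}
\operatorname{area}\big(\mathcal B\cap\{|u|<c_0\}\big)\le Ce^{-c\mu^\delta}.
\end{equation}

\emph{Step 2: topological sectors.} Choose a smooth function $\vartheta$ on $[0,\infty)$ with $\vartheta(t)=1/t$ for $t\ge c_0^2$. Define
\begin{equation}
\Theta=A+\vartheta(|u|^2)\im(u^*Du),\qquad I=\frac1\pi\int_{\mathcal B}\Theta_x ,
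\end{equation}
where $A=A_zdz+A_xdx$. The number $I$ is invariant under single-valued gauge functions. Where $|u|\ge c_0$, the one-form $\Theta$ equals $d\arg u$. In general,
\[
|d\Theta|\le C|B|\,\mathbf 1_{\{|u|<c_0\}}+C|Du|^2 .
\]
By \eqref{band} and \eqref{area},
\[
\int_{\mathcal B}|d\Theta|\le CE_*^{1/2}e^{-c\mu^\delta}+C\mu^{-\delta}\to0 .
\]
Now $I$ is the average of $\frac1{2\pi}\oint\Theta$ over the circles in $\mathcal B$. By Stokes' theorem, for large $\mu$ it lies within $1/4$ of the winding number of $\psi$ on the circle $z=z_*$. So $\mathcal S$ splits into disjoint sectors
\[
\mathcal S_\nu=\mathcal S\cap\{|I-\nu|\le1/4\},\qquad\nu\in\mathbb Z .
\]

\emph{Step 3: the sectors \eqref{nu} are not empty.} Let $d=\mu^{-\gamma/3}$, and let $\lambda$ be the distance from the point $(z,x)=(4d,0)$. Choose an angle $\theta$, singular only at that point, with three properties. It is a polar angle for $\lambda<2d$, it is constant for $z\le d$, and it winds once around the circles with $z>6d$. Take
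\begin{equation}
u=\min\{1,(\lambda/d-1)_+\}\,e^{i\nu\theta},\qquad
A=\nu\min\{1,\lambda^2/d^2\}\,d\theta+a_x(1-z/d)_+\,dx .
\end{equation}
This is a hole in the condensate containing $\nu$ flux quanta, and it has $I=\nu$. Eqs.~\eqref{excess} and \eqref{R} and Lemma~\ref{ground} give
\[
\mathcal F-\mathcal F_0\le C\Big(K^2d^\gamma+\frac{\nu^2}{d^2}+\frac1d+\mu^2K^4e^{-c\mu d}\Big)\le CK^2\mu^{-\gamma^2/3}<E_*
\]
for large $\mu$, where we used $|\nu|\le C\mu$.

\emph{Step 4: the minimum in $\mathcal S_\nu$ is attained.} Take a minimizing sequence in the gauge $A_z=0$. By \eqref{coercive}, $\mathcal K$ is bounded. Then $A_x=a_x+\int_0^zB\,dz$ is bounded in $L^2$, and $|\psi|$ is bounded in $L^6$. So $\partial_x\psi=D_x\psi+iA_x\psi$ is bounded in $L^{3/2}$.

Along a subsequence, $\psi$ converges in $L^2$, while $A_x$, $\sqrt fB$, $\sqrt f\partial_z\psi$ and $D_x\psi$ converge weakly. The functional $\mathcal K$ is lower semicontinuous by \eqref{hardy}. So is $-\min_\phi\mathcal E$, being a supremum of continuous functionals. The number $I$ converges, since $\vartheta(|u|^2)u^*$ is bounded and converges strongly on $\mathcal B$. Hence the limit minimizes $\mathcal F$ in $\mathcal S_\nu$.

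A small perturbation of this minimizer changes $I$ only slightly. It therefore either stays in $\mathcal S_\nu$ or leaves $\mathcal S$, and in both cases $\mathcal F$ does not decrease. So the minimizer is an unconstrained local minimum of $\mathcal F$, and hence a static state. Its second variation is nonnegative, so $\kappa(0)=0$. By Theorem~\ref{count}, it has no growing QNM on the ring.

\emph{Step 5: the minimizer is not homogeneous.} Suppose it were, with $\psi\propto e^{ikx}$. By Step 2, $k=2\pi\nu/L$. The function $M=A_x-k$ satisfies $\partial_z(f\partial_zM)=2\varrho M$ and is regular at the horizon, so it has a fixed sign. By \eqref{nu}, $|M(0)|\ge\mu$. Since $\sqrt f$ is concave, $\tilde\phi=\phi/\sqrt f$ satisfies
\[
\partial_z(f\partial_z\tilde\phi)=2\varrho\tilde\phi-\phi\,\partial_z^2\sqrt f\ \ge\ 2\varrho\tilde\phi,\qquad\tilde\phi(0)=\mu,\qquad\tilde\phi(1)=0 .
\]
The maximum principle gives $\tilde\phi\le|M|$. The scalar equation then implies
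\[
\int dz\,\psi^*h_0\psi=\int dz\,(\tilde\phi^2-M^2)\varrho\le0 .
\]
By \eqref{hardy}, $\psi=0$, which contradicts Step 1. Finally, the sectors are disjoint, so different $\nu$ give different states.
\end{proof}

The construction needs $\gamma>0$. At $m^2=-2$, the cost $K^2d^\gamma$ of the hole does not fall as the hole approaches the boundary, and Step 3 fails.

\section{Summary}\label{summary}

We have studied the stability of cnoidal waves in the probe holographic superfluid without numerical input. At finite temperature, the growing QNMs are counted exactly by the negative directions of the free energy. Energetic and dynamical stability therefore coincide, whether or not there is a current. Using this count, we proved that the dark-soliton limit is unstable at every temperature where it exists and at every Bloch momentum. We also proved that for $m^2=-2$ all cnoidal waves are unstable in a window below $T_c$.

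Instability is not universal, however. For $-9/4<m^2<-2$ and low temperature, the same action has a number of order $\mu L$ of distinct stable states on a ring. They break both the $U(1)$ symmetry and translations, although all sources are uniform. They owe their stability to the growth of the condensate along the holographic direction, which has no counterpart in the one-dimensional Gross-Pitaevskii equation.

Some questions remain open. For $m^2=-2$ and $\mu\ge\mu_*$, Theorem~\ref{count} reduces the stability of current-carrying waves to a static problem, but we have not proved that they are all unstable there. We have not computed $\mu_*$ or the threshold in Theorem~\ref{stable}. That theorem covers $y$-independent perturbations with the period of the ring. It makes no claim about other Bloch momenta, nor about whether the stable states are connected to the branch found in \cite{YT}.

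\end{document}
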